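```latex
\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\UU}{\mathbf U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tL}{\widetilde L}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1}}

\begin{document}

\title[Algebraic groups are of type I]{A short proof that algebraic groups
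over local fields of characteristic zero are of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekka and Echterhoff proved that $\GG(\kk)$ is of type I for every linear
algebraic group $\GG$ over a local field $\kk$ of characteristic zero. We give
a simpler proof. The hard case, that of finite covers of reductive $p$-adic
groups, is settled by counting dimensions in a left ideal of a Hecke algebra.
No admissibility theorem and no theory of smooth representations is used.
\end{abstract}

\maketitle

\section{Introduction}

Whether the irreducible unitary representations of a second countable locally
compact group $G$ can be classified is decided by the von Neumann algebras that
$G$ generates. Indeed, Glimm \cite{Gli} showed that the unitary dual of $G$ is a
countably separated Borel space exactly when $G$ is of type I.

In this note, representations of locally compact groups are unitary, strongly
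continuous, and act on separable Hilbert spaces. We write $\pi(G)''$ for the von
Neumann algebra generated by a representation $\pi$, and $\pi(G)'$ for its
commutant. If these algebras are factors, $\pi$ is a \textbf{factor
representation}.

\begin{definition}
A factor is of \textbf{type I} if it has a minimal projection. A factor
representation $\pi$ is of type I if $\pi(G)''$ is of type I. This holds if and
only if $\pi(G)'$ is of type I, that is, if and only if $\pi$ has an irreducible
subrepresentation. The group $G$ is of type I if all its factor representations
are.
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{BE}.

\begin{theorem}[Bekka--Echterhoff]\label{Main}
For every linear algebraic group $\GG$ over a local field $\kk$ of
characteristic $0$, the group $\GG(\kk)$ is of type I.
\end{theorem}

An induction on $\dim\GG$ reduces the theorem to finite central extensions of
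reductive groups. The new point is the treatment of these extensions when $\kk$
is non archimedean. It rests on an elementary criterion for a factor to be of
type I (Proposition~\ref{Growth}), which applies directly to the image of a
Hecke algebra in a factor representation.

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem~\ref{Main} was proved for real reductive groups by
Harish-Chandra \cite{HC}, for all real algebraic groups by Dixmier \cite{Dix},
and for non archimedean reductive groups by Bernstein \cite{Ber}. Duflo
\cite{Duf} described the unitary dual of $\GG(\kk)$ in terms of covers of
reductive groups. The induction in Section~\ref{S:Proof} is Dixmier's, which is
also followed in \cite{BE}. We have only rearranged it into two cases.

\item[(ii)] The route to covering groups taken in \cite{BE} has three stages.
First, the theory of cuspidal representations and parabolic induction is carried
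over to the cover, in order to show that irreducible smooth representations are
admissible (see \cite{KS} for a later account of the smooth theory of covers).
Next, Bernstein's estimate for algebras of commuting matrices (reproved in
\cite{Kem}) makes admissibility uniform. Finally, a theorem of First and R\"ud
\cite{FR} leads from smooth to unitary representations. Along the way, one uses
that commuting elements of the symplectic group have commuting lifts to the
metaplectic group. None of these results is needed here, and neither is
Bernstein's theorem for linear groups.

\item[(iii)] Several ideas are borrowed. The decomposition of a Hecke algebra as
a finite sum of spaces $xCy$, with $C$ commutative, is due to Bernstein
\cite{Ber}, and we lift small subgroups to the cover as in \cite{BE}. The use of
standard polynomial identities in representation theory goes back to Kaplansky
\cite{Kap} and Godement \cite{God}. Passing to a submodule of least dimension,
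and bounding a rank by a growth rate, are familiar devices in the theory of
Gelfand--Kirillov dimension (see \cite{KL}, \cite{SZ}). Growth and polynomial
identities also enter, in a different way, the work of Houdayer and Morando
\cite{HM} on groups acting on trees. Proposition~\ref{Growth} itself is, as far
as we know, new.

\item[(iv)] Apart from basic facts on von Neumann algebras and algebraic groups,
we quote Theorems~\ref{Mackey}, \ref{Weil} and \ref{BT} below, and
Harish-Chandra's theorem for semisimple Lie groups. All four are also inputs of
\cite{BE}. We prove the type I property only: uniform admissibility and the
second result of \cite{BE}, on CCR and trace class groups, are not considered.
\end{enumerate}
\end{remark}

\section{Some preliminary results}

From now on, $\kk$ is a local field of characteristic $0$ and $\varepsilon$ is a
fixed non trivial unitary character of $(\kk,+)$. Algebraic groups are linear,
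defined over $\kk$, and not necessarily connected. They are written in boldface,
and the corresponding italic letter denotes the group of $\kk$-points. Their Lie
algebras are taken over $\kk$.

\subsection{Factor representations and normal subgroups}

Let $G$ be a second countable locally compact group. We need Mackey's theory
only for abelian normal subgroups (see \cite[\S\S7--9]{Mac}, in particular
Theorem~8.1).

\begin{theorem}[Mackey]\label{Mackey}
Let $V$ be a closed abelian normal subgroup of $G$. Assume that the $G$-orbits
in $\widehat V$ are locally closed, so that $\widehat V/G$ is countably
separated. Then every factor representation $\rho$ of $G$ is induced from a
representation $\sigma$ of the stabilizer $G_\chi$ of some $\chi\in\widehat V$,
such that $\sigma|_V$ is a multiple of $\chi$ and
$\sigma(G_\chi)'\cong\rho(G)'$.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{FiniteIndex}
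If a closed normal subgroup $N$ of finite index in $G$ is of type I, then so
is $G$.
\end{lemma}

\begin{proof}
Let $\rho$ be a factor representation of $G$. The group $G/N$ acts on the center
$\mathcal Z$ of $\rho(N)''$ and fixes only the scalars. For a non zero
projection $z\in\mathcal Z$, the sum $\sum_{\gamma\in G/N}\gamma(z)$ is
therefore a scalar $\geq1$. Hence an orthogonal family of such projections has
at most $[G:N]$ members, and $\mathcal Z$ has a minimal projection. So $\rho|_N$
has a factor subrepresentation, and thus an irreducible subspace $\cH_0$.

The closed span $\cH_1$ of the finitely many spaces $\rho(g)\cH_0$ is
$G$-invariant, and is a finite sum of irreducible representations of $N$. The
commutant of $G$ on $\cH_1$ is then finite dimensional, so $\rho$ has an
irreducible subrepresentation.
\end{proof}

\subsection{Orbits of algebraic groups}

Let $\UU$ be the unipotent radical of an algebraic group $\GG$, and let $\fv$ be
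a $\GG$-invariant abelian ideal of its Lie algebra $\fu$. Then $V=\exp\fv$ is a
closed abelian normal subgroup of $G$. The formula
$$\chi_f(\exp v)=\varepsilon(f(v))\qquad(f\in\fv^*,\ v\in\fv)$$
defines a $G$-equivariant homeomorphism $f\mapsto\chi_f$ from $\fv^*$ onto
$\widehat V$.

\begin{lemma}\label{Orbits}
The $G$-orbits in $\widehat V$ are locally closed.
\end{lemma}

\begin{proof}
For $f\in\fv^*$, the algebraic orbit $\GG f$ is a smooth Zariski locally closed
subvariety \cite[1.8]{Bor}. In characteristic $0$, the orbit map $\GG\to\GG f$
has surjective differential everywhere. By the implicit function theorem, $Gf$
is open in $(\GG f)(\kk)$, which is locally closed in $\fv^*$.
\end{proof}

\subsection{The Weil representation}

Let $(W,\beta)$ be a finite dimensional symplectic space over $\kk$, possibly
zero. Its Heisenberg group $\mathrm{Heis}(W)$ is $W\times\kk$ with the law
$$(w,s)(w',s')=\bigl(w+w',\,s+s'+\tfrac12\beta(w,w')\bigr).$$

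\begin{theorem}[Stone--von Neumann, Segal--Shale--Weil; see \cite{Wei}]
\label{Weil}
\leavevmode
\begin{itemize}
\item[(i)] There is an irreducible representation $(\pi,\cH)$ of
$\mathrm{Heis}(W)$ in which $(0,s)$ acts by $\varepsilon(s)$ for all $s\in\kk$.
Every representation with this central character is a multiple of $\pi$.
\item[(ii)] There are a topological central extension $Mp(W)\to Sp(W)$,
$x\mapsto\bar x$, with kernel $\{\pm1\}$ (possibly split), and a representation
$\omega$ of $Mp(W)$ on $\cH$, such that
$\omega(x)\pi(w,s)\omega(x)^{-1}=\pi(\bar xw,s)$.
\end{itemize}
\end{theorem}

\subsection{A growth criterion for type I}

Given commuting elements $t_1,\dots,t_l$ and an $l$-tuple $\alpha$ of non
negative integers, we write $t^\alpha=\prod t_i^{\alpha_i}$ and
$|\alpha|=\sum\alpha_i$.

\begin{proposition}\label{Growth}
Let $B$ be a weakly dense unital $*$-subalgebra of a factor $\cM$. Assume that
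$B$ is the union of subspaces $B_1\subset B_2\subset\cdots$ with
$B_mB_n\subset B_{m+n}$. Assume also that there are commuting elements
$t_1,\dots,t_l\in B$, a finite set $X\subset B$ and a constant $c$ such that
\begin{equation}\label{Span}
B_n\subset\Span\{x\,t^\alpha y:\ x,y\in X,\ |\alpha|\leq cn\}
\qquad\text{for all } n\geq1.
\end{equation}
Then $\cM$ is of type I.
\end{proposition}

\begin{proof}
Let the polynomial ring $\mathbf C[T_1,\dots,T_l]$ act on $B$, with $T_i$ acting
as left multiplication by $t_i$. For $I\subset\{1,\dots,l\}$, set
$R_I=\mathbf C[T_i:i\in I]$. For a non zero left ideal $V$ of $B$, set
$$\cI(V)=\{I:\ V\text{ is not a torsion module over }R_I\}.$$
This finite set contains $\emptyset$, and it can only decrease when $V$
decreases. Choose $V$ with $\cI(V)$ minimal. Then
\begin{equation}\label{Min}
\cI(V')=\cI(V)\qquad\text{for every non zero left ideal } V'\subset V,
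\end{equation}
so we may assume that $V=Bb$ for some $b\neq0$. Fix $I\in\cI(V)$ of the largest
possible cardinality $d$, and let $F$ be the field of fractions of $R_I$.

\step{First step: there is a constant $C$ with $\dim B_nb\leq Cn^d$ for all
$n\geq 1$.}

For each $I'\subset\{1,\dots,l\}$ with $d+1$ elements, $V$ is a torsion
$R_{I'}$-module. So some non zero $P_{I'}\in R_{I'}$ annihilates the finite set
$Xb$. Let $\delta\geq1$ bound the degrees of the $P_{I'}$. Order monomials by
degree, and then lexicographically. By the division algorithm, a polynomial of
degree $\leq cn$ is congruent, modulo the ideal generated by the $P_{I'}$, to a
linear combination of monomials of degree $\leq cn$ which are not divisible by
the leading monomial of any $P_{I'}$. Such a monomial has at most $d$ exponents
$\geq\delta$, so there are $O(n^d)$ of them. By \eqref{Span}, $B_nb$ lies in the
span of the elements $xt^\alpha yb$, where $x,y\in X$ and $T^\alpha$ is one of
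these monomials.

\step{Second step: the $F$-vector space $V_F=F\otimes_{R_I}V$ is finite
dimensional.}

Choose $n_1$ with $t_1,\dots,t_l\in B_{n_1}$, and set $c_1=ln_1+1$. Let
$v_1,\dots,v_r\in V$ be linearly independent over $R_I$, and take $n$ so large
that they lie in $B_nb$. The $rn^d$ elements
$$\Bigl(\prod_{i\in I}t_i^{\alpha_i}\Bigr)v_j
\qquad(0\leq\alpha_i<n,\ 1\leq j\leq r)$$
are linearly independent over $\mathbf C$ and lie in $B_{c_1n}b$. The first step
gives $r\leq Cc_1^d$.

\step{Third step: for some $m$, the standard polynomial
$$s_m(x_1,\dots,x_m)=\sum_{\tau\in\mathfrak S_m}\operatorname{sgn}(\tau)\,
x_{\tau(1)}\cdots x_{\tau(m)}$$
vanishes on the $*$-algebra $A=b^*Bb$.}

Note that $A\subset V$. Right multiplication by $a\in A$ is an $R_I$-linear map
$V\to V$, so it induces an endomorphism of $V_F$. If $a\neq0$, the left ideal
$Va\subset V$ contains $a^*a\neq0$. By \eqref{Min}, $Va$ is not a torsion
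$R_I$-module, which means that the endomorphism induced by $a$ is not zero.
Hence the ring $A$ embeds in the finite dimensional $F$-algebra
$\operatorname{End}_F(V_F)^{\mathrm{op}}$. Being multilinear and alternating,
$s_m$ vanishes on this algebra as soon as $m>(\dim_FV_F)^2$.

\step{Fourth step: $\cM$ has a minimal projection.}

The expression $s_m(b^*x_1b,\dots,b^*x_mb)$ is weakly continuous in each $x_i$
separately, so $s_m$ vanishes on $b^*\cM b$. Let $q\neq0$ be the spectral
projection of $b^*b$ for an interval $[\eta,\infty)$ with $\eta>0$ small. Then
$q\in\cM b$, and hence $q\cM q\subset b^*\cM b$.

Suppose that $\cM$ has no minimal projection. Then $q$ dominates $m+1$ non zero
orthogonal projections. Since projections in a factor are comparable, we can
shrink these so that they are equivalent. Thus $q\cM q$ contains non zero matrix
units $(e_{ij})_{0\leq i,j\leq m}$. But
$s_m(e_{01},e_{12},\dots,e_{m-1,m})=e_{0m}\neq0$, a contradiction.
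\end{proof}

\subsection{Finite covers of reductive groups}

We first recall some structure theory. Let $\kk$ be non archimedean, with
uniformizer $\varpi$, and let $\LL$ be connected and reductive. Let $\mathbf S$
be a maximal split torus of $\LL$, with cocharacter lattice $\Lambda$, and let
$M$ be its centralizer in $L$. The valuation of $\kk$ gives a homomorphism
$\nu:M\to\Lambda\otimes\mathbf R$, with compact open kernel and discrete image,
such that $\nu(\lambda(\varpi))=\lambda$ for $\lambda\in\Lambda$. Fix a closed
Weyl chamber in $\Lambda\otimes\mathbf R$. It is the convex cone generated by
finitely many $\lambda_1,\dots,\lambda_l\in\Lambda$. Let $M^+$ be its inverse
image under $\nu$.

\begin{theorem}[Cartan and Iwahori decompositions]\label{BT}
There is a compact open subgroup $K_0$ of $L$ such that:
\begin{itemize}
\item[(i)] $L=K_0M^+K_0$;
\item[(ii)] $K_0$ has arbitrarily small open normal subgroups of the form
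$K=K^+K^-$, where $K^\pm$ are subgroups with $mK^+m^{-1}\subset K^+$ and
$m^{-1}K^-m\subset K^-$ for all $m\in M^+$.
\end{itemize}
\end{theorem}

This is due to Bruhat and Tits \cite{BT}; see \cite[\S V.5]{Ren}. One takes for
$K_0$ the maximal compact subgroup attached to a special vertex of the apartment
of $\mathbf S$, and for $K$ the filtration subgroups at that vertex
\cite[\S I.2]{SS}. Then $K^+$ is the intersection of $K$ with the minimal
parabolic subgroup given by the chamber, and $K^-$ is its intersection with the
opposite unipotent radical.

\begin{proposition}\label{Covers}
Let $\LL$ be an algebraic group over the local field $\kk$ (archimedean or not)
with trivial unipotent radical. Let $p:\tL\to L$ be a topological central
extension with finite kernel. Then $\tL$ is of type I.
\end{proposition}

\begin{proof}
If $\kk$ is archimedean, $\tL$ is a Lie group with reductive Lie algebra and
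finitely many components. Its identity component is generated by its center,
which acts by scalars in any factor representation, and by a connected
semisimple Lie group with finite center. Such semisimple groups are of type I by
Harish-Chandra's theorem \cite{HC}. Lemma~\ref{FiniteIndex} now gives the result.

Let $\kk$ be non archimedean. By Lemma~\ref{FiniteIndex}, we may assume that
$\LL$ is connected, and we use the notation above. Let $\pi$ be a factor
representation of $\tL$. We shall apply Proposition~\ref{Growth} to a corner of
$\pi(\tL)''$.

\step{First step: a Cartan decomposition of $\tL$, with control of lengths.}

Let $N=|\ker p|$, and let $a_i$ be the $N$-th power of a lift of
$\lambda_i(\varpi)$. The commutators of these lifts lie in the central subgroup
$\ker p$, so $a_1,\dots,a_l$ commute. The sets
$$J_0=p^{-1}(K_0),\qquad
D=\Bigl\{x\in p^{-1}(M):\ \nu(p(x))\in\sum_i\,[0,N]\,\lambda_i\Bigr\}$$
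are compact. Moreover, $D$ contains $1,a_1,\dots,a_l$, and $p(D)\subset M^+$.

Embed $\LL$ in a general linear group so that $\mathbf S$ is diagonal. Let
$\|\cdot\|$ be the largest absolute value of a matrix entry, and set
$$\ell(g)=\log\max\bigl(\|p(g)\|,\|p(g)^{-1}\|\bigr)\qquad(g\in\tL).$$
The function $\ell$ is non negative, continuous and subadditive, and it vanishes
near $1$. Since the diagonal entries generate the character group of
$\mathbf S$, we have $\ell(a^\alpha)=\|\sum\alpha_i\lambda_i\|_0$ for a norm
$\|\cdot\|_0$ on $\Lambda\otimes\mathbf R$.

We claim that there is a constant $c$ such that every $g\in\tL$ can be written
\begin{equation}\label{Cartan}
g=u\,x\,a^\alpha u'\qquad\text{with}\quad u,u'\in J_0,\quad x\in D,\quad
|\alpha|\leq c(\ell(g)+1).
\end{equation}
Indeed, Theorem~\ref{BT}(i) gives $g=umu'$ with $u,u'\in J_0$ and
$p(m)\in M^+$. By Carath\'eodory's theorem, $\nu(p(m))=\sum r_i\lambda_i$, where
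$r_i\geq0$ and the $\lambda_i$ with $r_i\neq0$ are linearly independent. Set
$\alpha_i=\lfloor r_i/N\rfloor$. Then $x=m(a^\alpha)^{-1}$ lies in $D$. By linear
independence, $|\alpha|$ is at most a fixed multiple of $\ell(a^\alpha)$.
Finally, $\ell(a^\alpha)-\ell(g)$ is bounded, because $J_0$ and $D$ are compact.

\step{Second step: a small open subgroup of $\tL$.}

As $\tL$ is totally disconnected, it has a compact open subgroup $J_1$ on which
$p$ is injective. For $K\subset p(K_0\text{-lift})$, more precisely for
$K\subset p(J_1)$ as in Theorem~\ref{BT}(ii), let $J$ and $J^\pm$ be the inverse
images in $J_1$ of $K$ and $K^\pm$. Then $J=J^+J^-$. Take $K$ so small that:
\begin{itemize}
\item the projection $e=\int_J\pi(j)\,dj$ onto the $J$-fixed vectors is not zero;
\item $\ell$ vanishes on $J$;
\item $xJx^{-1}$ and $x^{-1}Jx$ lie in $J_1$ for all $x$ in the compact set
$J_0\cup D$.
\end{itemize}
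The last condition and Theorem~\ref{BT}(ii) show that $J_0$ normalizes $J$, and
that $D$ is contained in the semigroup
$$\Sigma=\{x\in\tL:\ xJ^+x^{-1}\subset J^+,\ x^{-1}J^-x\subset J^-\}.$$

\step{Third step: the Hecke algebra.}

For $g\in\tL$, set $[g]=e\pi(g)e$. This operator depends only on $JgJ$, so it
takes finitely many values when $g$ runs over a compact set. We have
\begin{equation}\label{Product}
[g]^*=[g^{-1}],\qquad [g][h]=\int_J[gjh]\,dj.
\end{equation}
Hence the spaces $B_n=\Span\{[g]:\ell(g)\leq n\}$ satisfy
$B_mB_n\subset B_{m+n}$, and their union $B$ is a weakly dense unital
$*$-subalgebra of the factor $\cM=e\,\pi(\tL)''e$.

By \eqref{Product}, $[g][h]=[gh]$ whenever $gJh\subset JghJ$. This is the case if
$g$ or $h$ lies in $J_0$. It is also the case if $g,h\in\Sigma$, since then
$gJ^+J^-h\subset J^+ghJ^-$. So the operators $t_i=[a_i]$ commute, and
\eqref{Cartan} gives
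$$[g]=[ux]\,t^\alpha\,[u'].$$
Thus \eqref{Span} holds, with the constant $2c$ and the finite set
$X=\{[y]:y\in J_0D\}$. By Proposition~\ref{Growth}, $\cM$ has a minimal
projection. This projection is also minimal in $\pi(\tL)''$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{S:Proof}

We argue by induction on $\dim\GG$. Let $\UU$ be the unipotent radical of $\GG$,
with Lie algebra $\fu$. If $\fu=0$, Proposition~\ref{Covers} applies. Otherwise,
let
$$\fu=\fu^1\supsetneq\fu^2\supsetneq\dots\supsetneq\fu^n\supsetneq\fu^{n+1}=0$$
be the lower central series. Let $\fv$ be the center $\fz$ of $\fu$ if $n\leq2$,
and let $\fv=\fu^{n-1}$ if $n\geq3$. In the latter case, $\dim\fv\geq2$ and
$[\fv,\fv]\subset\fu^{2n-2}=0$. In both cases, $\fv$ is a non zero
$\GG$-invariant abelian ideal.

Let $\rho$ be a factor representation of $G$. By Lemma~\ref{Orbits} and
Theorem~\ref{Mackey}, there are $f\in\fv^*$, with stabilizer $\HH\subset\GG$,
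and a representation $\sigma$ of $H$ such that
$$\sigma(H)'\cong\rho(G)'\qquad\text{and}\qquad
\sigma(\exp v)=\varepsilon(f(v))\quad\text{for all } v\in\fv.$$
In particular, $\sigma$ is a factor representation, and it suffices to show that
$\sigma$ is of type I.

\step{First case: $\ker f\neq0$.}

The vector group $\NN$ with Lie algebra $\ker f$ is normal in $\HH$, and $\sigma$
is trivial on $N$. Since $H^1(\kk,\NN)=0$, the locally compact groups $H/N$ and
$(\HH/\NN)(\kk)$ are isomorphic. As $\dim\HH/\NN<\dim\GG$, the induction
hypothesis shows that $\sigma$ is of type I.

\step{Second case: $\ker f=0$.}

Now $\dim\fv=1$. So $n\leq2$, that is, $[\fu,\fu]\subset\fz=\fv$. The group $\HH$
is the kernel of the action of $\GG$ on the line $\fz$. It is normal in $\GG$ and
contains $\UU$, so its unipotent radical is $\UU$. Choose a Levi decomposition
$\HH=\LL\ltimes\UU$ over $\kk$ (\cite{Mos}; see also \cite[5.1]{BS}), and an
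$\LL$-invariant complement $W$ of $\fz$ in $\fu$.

The form $\beta(w,w')=f([w,w'])$ on $W$ is $L$-invariant. It is non degenerate,
because $f$ is injective and $W\cap\fz=0$. The map $\exp(w+z)\mapsto(w,f(z))$
identifies $U$ with $\mathrm{Heis}(W)$, on which $L$ acts through a continuous
homomorphism $L\to Sp(W)$. Let $p:\tL\to L$ be the pull-back of $Mp(W)$, and
regard $\omega$ as a representation of $\tL$.

By Theorem~\ref{Weil}(i), we may assume that $\sigma$ acts on $\cK\otimes\cH$ for
some Hilbert space $\cK$, with $\sigma|_U=1\otimes\pi$. By
Theorem~\ref{Weil}(ii), the operator $\sigma(p(x))(1\otimes\omega(x))^{-1}$
commutes with $1\otimes\pi(U)$ for every $x\in\tL$. Since $\pi$ is irreducible,
this operator has the form $\tau(x)\otimes1$. Thus
$$\sigma(p(x))=\tau(x)\otimes\omega(x)\qquad\text{for all } x\in\tL,$$
and $\tau$ is a representation of $\tL$ on $\cK$. As $H=LU$, it follows that
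$$\sigma(H)'=\tau(\tL)'\otimes1.$$
So $\tau$ is a factor representation. It is of type I by
Proposition~\ref{Covers}, and hence so is $\sigma$. \qed

\begin{thebibliography}{Kem}

\bibitem[BE]{BE} B. Bekka and S. Echterhoff, \emph{On unitary representations of
algebraic groups over local fields}, Represent. Theory \textbf{25} (2021),
508--526; arXiv:2003.02297.

\bibitem[Ber]{Ber} I. N. Bernstein, \emph{All reductive $p$-adic groups are
tame}, Funct. Anal. Appl. \textbf{8} (1974), 91--93.

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en
cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps
local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[Dix]{Dix} J. Dixmier, \emph{Sur les repr\'esentations unitaires des
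groupes de Lie alg\'ebriques}, Ann. Inst. Fourier \textbf{7} (1957), 315--328.

\bibitem[Duf]{Duf} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie
alg\'ebriques}, Acta Math. \textbf{149} (1982), 153--213.

\bibitem[FR]{FR} U. A. First and T. R\"ud, \emph{On uniform admissibility of
unitary and smooth representations}, Arch. Math. \textbf{112} (2019), 169--179.

\bibitem[Gli]{Gli} J. Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math.
\textbf{73} (1961), 572--612.

\bibitem[God]{God} R. Godement, \emph{A theory of spherical functions I}, Trans.
Amer. Math. Soc. \textbf{73} (1952), 496--556.

\bibitem[HC]{HC} Harish-Chandra, \emph{Representations of a semisimple Lie group
on a Banach space I}, Trans. Amer. Math. Soc. \textbf{75} (1953), 185--243.

\bibitem[HM]{HM} C. Houdayer and B. Morando, \emph{The type I conjecture for
locally compact groups acting on trees}, arXiv:2611.34793.

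\bibitem[KS]{KS} E. Kaplan and D. Szpruch, \emph{A note on the representation
theory of central extensions of reductive $p$-adic groups}, arXiv:2206.06905.

\bibitem[Kap]{Kap} I. Kaplansky, \emph{Groups with representations of bounded
degree}, Canad. J. Math. \textbf{1} (1949), 105--112.

\bibitem[Kem]{Kem} A. Kemarsky, \emph{A new bound for the uniform admissibility
theorem}, arXiv:1511.05769.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and
Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Mac]{Mac} G. W. Mackey, \emph{Unitary representations of group
extensions I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem[Mos]{Mos} G. D. Mostow, \emph{Fully reducible subgroups of algebraic
groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs
$p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010; English
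version, arXiv:2607.08308.

\bibitem[SS]{SS} P. Schneider and U. Stuhler, \emph{Representation theory and
sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997),
97--191.

\bibitem[SZ]{SZ} S. P. Smith and J. J. Zhang, \emph{A remark on
Gelfand--Kirillov dimension}, Proc. Amer. Math. Soc. \textbf{126} (1998),
349--352.

\bibitem[Wei]{Wei} A. Weil, \emph{Sur certains groupes d'op\'erateurs
unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
```

Correction: in the second step of the proof of the proposition on finite covers, the second sentence should begin "For $K\subset p(J_1)$ as in Theorem~\ref{BT}(ii), let $J$ and $J^\pm$ be …". The words "$K\subset p(K_0\text{-lift})$, more precisely for" should be deleted.
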